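# Tiny Objects and the Stability of Axiomatic Cohesion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loosely speaking, a cohesive space is a collection of points which hang together in pieces. Lawvere made this precise with a list of axioms on a geometric morphism $p:\mathcal E\to\mathcal S$. His axioms concern one space at a time, and in 2015 Lawvere and Menni asked whether they pass automatically to families of spaces: is every pre-cohesive geometric morphism molecular (that is, locally connected)?

In this paper, we will show that the answer is no. From any tiny object $T$ of a topos $\mathcal S$ we will build a pre-cohesive topos over $\mathcal S$ which is not molecular unless $T$ is subterminal. We will then show that the answer becomes yes under Lawvere's continuity axiom: every cohesive geometric morphism is molecular, and all of its slices are cohesive. Along the way, we will prove that the base of any sufficiently cohesive topos satisfying continuity has the internal axiom of choice. This weakens the hypothesis of the main theorem of Lawvere and Menni.

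**Contents.** 1. Introduction. 2. Axiomatic Cohesion. 3. Pre-Cohesion is not Stable. 4. Cohesion is Stable. 5. Conclusion. A. Tiny Objects.

## 1 Introduction

### 1.1 What are the pieces of a family of spaces?

A space has a set of points and a set of pieces, and every piece contains a point. In Lawvere's axiomatic cohesion [Law07], the spaces form a topos $\mathcal E$, the "sets" form another topos $\mathcal S$, and the two are related by adjoint functors

$$p_!\dashv p^*\dashv p_*\dashv p^!.$$

Here $p_*$ takes points and $p_!$ takes pieces. The morphism $p$ is *pre-cohesive* when $p^*$ is fully faithful, $p_!$ preserves finite products, and points cover pieces. It is *cohesive* when $p_!$ also preserves powers by objects of $\mathcal S$. This last condition is called the *continuity* axiom.

Spaces usually come in families, and we would like to be able to rely on the following principle.

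**Informal Principle 1.1.1.** The pieces of a family of spaces may be computed one fiber at a time.

Its formal version says that $p$ is *molecular* in the sense of Barr and Paré [BP80]. Lawvere and Menni [LM15] showed that a pre-cohesive morphism is molecular just when all of its slices are pre-cohesive, and they left the following question open.

**Question 1.1.2** ([LM15]). Is every pre-cohesive geometric morphism molecular?

The question also matters for type theory. Cohesive type theory [Shu18] treats the passage to pieces as a modality, and modalities correspond to reflections with stable units [RSS20]. Question 1.1.2 asks whether this stability follows from Lawvere's axioms.

Earlier work has approached the question from both sides.

- Hemelaer and Rogers [HR21] found a non-molecular morphism satisfying all the axioms of pre-cohesion except the preservation of products.
- Garner and Streicher [GS21] found one satisfying all the axioms except that points cover pieces.
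- Hemelaer [Hem22] and Menni [Men24] showed that the answer is yes when $\mathcal S$ is Boolean. Hemelaer also treated several other classes of bases.

To my knowledge, the general question has remained open, for pre-cohesive and for cohesive morphisms. We will settle both cases.

### 1.2 Graphs whose edges carry curves

An object $T$ is *tiny* when $(-)^T$ has a right adjoint, and so preserves colimits. The idea we take from Myers' synthetic theory of orbifolds [Mye22] is to use this property to carry infinitesimal structure through gluing constructions. In that paper it shows that the crystalline modality preserves pushouts and sequential colimits, which leads to étale descent and the microlinearity of étale groupoids.

In Section 3, we will attach a curve $T\to X_0$ to each edge of a graph with vertices $X_0$. Because $T$ is tiny, such graphs can still be glued, and they form a topos. The pieces of one of these graphs are just its usual connected components. But an edge belongs to a fiber of a family only if its entire curve does, so restricting to a fiber can break a piece in two.

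**Theorem 1.2.1.** *Let $T$ be a tiny object of a topos $\mathcal S$ which is not subterminal. Then there is a pre-cohesive morphism $p:\mathcal E_T\to\mathcal S$ which is not molecular. If $T$ is inhabited, then $p$ is sufficiently cohesive. If $\mathcal S$ is a Grothendieck topos or a presheaf topos, then so is $\mathcal E_T$.*

Among the Grothendieck toposes generated by tiny objects, this lets us identify exactly the bases over which Question 1.1.2 has a positive answer: they are the localic ones (Corollary 3.3.2).

Tiny objects are due to Lawvere, and their basic theory to Yetter [Yet87]. They have been used to construct toposes before, notably toposes of differential equations [Law97, KR99].

### 1.3 Continuity and excluded middle

In Section 4, we will see that continuity rules out all counterexamples.

**Theorem 1.3.1.** *Every cohesive geometric morphism is molecular, and all of its slices are cohesive.*

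There is no hypothesis on the base here, and the toposes may be elementary. The main step is Lemma 4.1.2, a variation on Diaconescu's proof that choice implies excluded middle [Dia75]. It says that whenever two points $a$ and $b$ lie in the same piece, every proposition $\varphi$ satisfies

$$\varphi\vee(\varphi\Rightarrow a=b).$$

The same lemma sharply restricts which toposes can serve as bases.

**Theorem 1.3.2.** *Let $p:\mathcal E\to\mathcal S$ be cohesive.*

1. *If $p$ is sufficiently cohesive, then $\mathcal S$ satisfies the internal axiom of choice.*
2. *If $\mathcal S$ has a tiny object $T$ with a point $0$ such that $\neg\,\forall x\in T.\ x=0$, then $p$ is a quality type: each piece has exactly one point.*

Lawvere and Menni obtained the conclusion of (1) from a strengthening of sufficient cohesion which they call stable connected codiscreteness [LM15]. Part (2) applies to the usual models of synthetic differential geometry.

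### 1.4 Notation and terminology

By a topos we mean an elementary topos. We will use the internal logic of the base $\mathcal S$ freely, and all quantifiers and set-builder notation refer to it. We write $\Omega$ for the subobject classifier of $\mathcal S$, $\Omega_{\mathcal E}$ for that of $\mathcal E$, and $2$ for $1+1$. For a proposition $\varphi$, we write $[\varphi]$ for the corresponding subobject of $1$.

An object is *inhabited* if its map to $1$ is epic. A map is *locally split* if its object of sections is inhabited. When proving a formula, we may therefore assume that a locally split map has a section. In particular, $f^C$ is epic whenever $f$ is locally split. The *internal axiom of choice* says that every epimorphism is locally split.

## 2 Axiomatic Cohesion

In this section, we will recall Lawvere's axioms and reduce molecularity to a statement about pairs of points. This material is standard, but we include the proofs so that our later arguments can be checked without outside references.

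### 2.1 A review of Lawvere's axioms

**Definition 2.1.1** ([Law07, LM15]). A geometric morphism $p:\mathcal E\to\mathcal S$ is *pre-cohesive* if it extends to a string of adjoints $p_!\dashv p^*\dashv p_*\dashv p^!$ in which

1. $p^*$ is fully faithful;
2. $p_!$ preserves finite products;
3. the canonical map $\theta_X:p_*X\to p_!X$ is epic for every $X$.

We will treat $p^*$ as the inclusion of a full subcategory, whose objects we call *discrete*. We write

$$X_0:=p_*X,\qquad \pi X:=p_!X,$$

and $\eta_X:X\to\pi X$ for the unit. Then $\theta_X$ is the composite of the counit $X_0\to X$ with $\eta_X$. Equivalently, it is the effect of $\eta_X$ on points.

The inclusion and $(-)_0$ have adjoints on both sides, so they preserve limits and colimits. The functor $\pi$ preserves colimits and finite products, and $\eta_{X\times Y}=\eta_X\times\eta_Y$.

For discrete $C$, applying $\pi$ to evaluation gives a map $\pi(X^C)\times C\to\pi X$. We denote its transpose by

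$$\kappa:\pi(X^C)\to(\pi X)^C.$$

**Lemma 2.1.2** (Standard). *Let $p$ be pre-cohesive and let $C$ be discrete.*

1. *If $A$ is discrete, then the exponential $A^C$ of $\mathcal S$ is also the exponential in $\mathcal E$.*
2. *For any $X$, we have $(X^C)_0\cong X_0^C$ and $\kappa\circ\theta_{X^C}=(\theta_X)^C$.*

*Proof.* Maps from $X$ to the discrete object $A^C$ correspond to maps $\pi X\times C\to A$. Since $\pi X\times C=\pi(X\times C)$, these correspond to maps $X\times C\to A$. This proves (1).

For discrete $A$, maps $A\to X^C$ correspond to maps $A\times C\to X$, and so to maps $A\times C\to X_0$. Hence $(X^C)_0\cong X_0^C$, compatibly with evaluation. The equation in (2) is the transpose of the naturality square of $\theta$ at the evaluation map $X^C\times C\to X$. ∎

**Definition 2.1.3** ([Law07]). A pre-cohesive morphism is

- *cohesive* if $\kappa$ is invertible for every $X$ and every discrete $C$;
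- *sufficiently cohesive* if $\pi\Omega_{\mathcal E}=1$;
- a *quality type* if $\theta$ is invertible.

**Warning 2.1.4.** Despite the names, being sufficiently cohesive does not imply being cohesive. They are separate conditions on a pre-cohesive morphism.

**Lemma 2.1.5** ([Law07]). *Let $p$ be pre-cohesive. Suppose that $\pi I=1$ and that $I$ has two points $i_0,i_1:1\to I$ whose equalizer is initial. Then $p$ is sufficiently cohesive.*

*Proof.* Let $\chi:I\to\Omega_{\mathcal E}$ classify $i_1$, and define $h:\Omega_{\mathcal E}\times I\to\Omega_{\mathcal E}$ by $h(\omega,i)=\omega\wedge\chi(i)$. Then $h(-,i_1)$ is the identity and $h(-,i_0)$ is constant. Since $\pi$ preserves products and $\pi i_0=\pi i_1$, these two maps agree after applying $\pi$. So the identity of $\pi\Omega_{\mathcal E}$ factors through $1$. ∎

### 2.2 Molecular morphisms

**Definition 2.2.1** ([BP80]). A pre-cohesive morphism is *molecular* if, for all maps $X\to A\leftarrow B$ with $A$ and $B$ discrete, the comparison

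$$\pi(X\times_A B)\to\pi X\times_A B$$

is invertible.

This says that $p_!$ is an $\mathcal S$-indexed left adjoint to $p^*$, which is the usual definition of a locally connected geometric morphism. By a *slice* of $p$ we mean one of the induced morphisms $p/A:\mathcal E/A\to\mathcal S/A$ with $A$ discrete.

**Proposition 2.2.2** (Compare [LM15]). *For a pre-cohesive $p$, the following are equivalent.*

1. *The morphism $p$ is molecular.*
2. *Every slice of $p$ is pre-cohesive.*
3. *For every $X$ and every subobject $B\subseteq\pi X$, the object $Y:=\eta_X^{-1}(B)$ satisfies*
$$\forall a,b\in Y_0.\quad \theta_Xa=\theta_Xb\ \Rightarrow\ \theta_Ya=\theta_Yb.$$

*Proof.* The inclusion $\mathcal S/A\to\mathcal E/A$ is fully faithful. Its left and right adjoints send $X\to A$ to $\pi X\to A$ and to $X_0\to A$, and the second of these has the right adjoint $C\mapsto p^!C\times_{p^!A}A$. The map from points to pieces is $\theta_X$, regarded as a map over $A$. So $p/A$ is pre-cohesive just when

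$$\pi(X\times_A X')\to\pi X\times_A\pi X'$$

is always invertible. Taking $X'$ discrete shows that (2) implies (1). Writing $X\times_AX'$ as $(X\times X')\times_{A\times A}A$ shows that (1) implies (2).

Now let $Y$ be as in (3). Then $Y_0=\theta_X^{-1}(B)$, so the composite $Y_0\to\pi Y\to B$ is epic. Therefore $\pi Y\to B$ is epic. Since $\theta_Y$ is epic, $\pi Y\to B$ is monic just when the formula in (3) holds.

So (3) is the special case of (1) in which a unit is pulled back along a monomorphism. This special case implies the general one, because $X\times_AB$ is the pullback of the unit $X\times B\to\pi X\times B$ along the subobject $\pi X\times_AB$. ∎

There is one class of bases over which nothing can go wrong.

**Proposition 2.2.3** (Folklore). *If $\mathcal S$ is a localic Grothendieck topos, then every pre-cohesive $p:\mathcal E\to\mathcal S$ is molecular.*

*Proof.* Consider $X\to A\leftarrow B$. Both sides of the comparison map preserve colimits in $X$ over $A$. Since $A$ is a colimit of subterminal objects, pulling back expresses $X$ as a colimit of objects whose maps to $A$ factor through subterminals. So we may assume that $X\to A$ factors through a subterminal $V$ of $\mathcal S$. In that case the comparison is

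$$\pi\big(X\times(V\times_AB)\big)\to\pi X\times(V\times_AB),$$

which is invertible because $\pi$ preserves products. ∎

## 3 Pre-Cohesion is not Stable

In this section, we will prove Theorem 1.2.1. We will construct the topos $\mathcal E_T$ in Section 3.1, which is the only place where we need $T$ to be tiny. We will check the axioms of pre-cohesion in Section 3.2, and find a piece which falls apart in Section 3.3. Finally, in Section 3.4, we will give a small variant which also works for higher toposes.

### 3.1 The topos of $T$-graphs

Fix a tiny object $T$ of $\mathcal S$. Define functors $F,G:\mathcal S\to\mathcal S/T$ by

$$FA:=T\times A^T,\qquad GA:=T\times A,$$

each with its projection to $T$. We have natural maps

$$\varepsilon:FA\to GA,\quad(\tau,\gamma)\mapsto(\tau,\gamma(\tau)),\qquad\quad \iota:GA\to FA,\quad(\tau,a)\mapsto(\tau,\mathrm{const}_a),$$

with $\varepsilon\iota=\mathrm{id}$. Both functors preserve limits. Since $T$ is tiny and $G$ has a right adjoint, $F$ has a right adjoint $F'$. We write $\xi:FF'\to\mathrm{id}$ for its counit.

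**Definition 3.1.1.** A *$T$-graph* $X$ consists of an object of *vertices* $X_0$ in $\mathcal S$, an object of *edges* $X_1$ in $\mathcal S/T$, and maps

$$r:FX_0\to X_1,\qquad v:X_1\to FX_0,\qquad t:X_1\to GX_0$$

in $\mathcal S/T$ such that $vr=\mathrm{id}$ and $tr=\varepsilon$. We put $s:=\varepsilon v$. A morphism of $T$-graphs is a pair $(f_0,f_1)$ commuting with $r$, $v$ and $t$. We write $\mathcal E_T$ for the category of $T$-graphs.

In words, each edge $e$ has a *parameter* $\tau\in T$ and a *curve* $\gamma:T\to X_0$, given by $v(e)=(\tau,\gamma)$. Its source is $\gamma(\tau)$, and its target is an independent vertex given by $t$. Every pair $(\tau,\gamma)$ is carried by a chosen loop $r(\tau,\gamma)$. When $T=1$, a $T$-graph is just a reflexive graph. When speaking of sources and targets, we will drop the parameter and regard $s$ and $t$ as maps $X_1\to X_0$.

**Proposition 3.1.2.** *The category $\mathcal E_T$ is a topos. Its finite limits and its colimits are computed on vertices and edges separately.*

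*Proof.* Let $U:\mathcal E_T\to\mathcal S\times\mathcal S/T$ send $X$ to $(X_0,X_1)$. This functor is faithful and reflects isomorphisms. It creates finite limits because the codomains $F$ and $G$ of $v$ and $t$ preserve them. It creates colimits because the domain $F$ of $r$ preserves them.

Next we construct a right adjoint to $U$. Given $(A_0,A_1)$, define a $T$-graph $R$ by

$$R_0:=A_0\times F'A_1,\qquad R_1:=A_1\times FR_0\times GR_0,$$

where the second product is taken in $\mathcal S/T$. Let $v$ and $t$ be the second and third projections, and let $r:=(\xi\circ F\mathrm{pr}_2,\ \mathrm{id},\ \varepsilon)$.

Consider a morphism $g:X\to R$. Write $g_0=(f_0,h)$, and let $f_1:X_1\to A_1$ be the first component of $g_1$. Commuting with $v$ and $t$ says exactly that

$$g_1=(f_1,\ Fg_0\circ v,\ Gg_0\circ t).$$

Commuting with $r$ is then automatic in the last two components, since $vr=\mathrm{id}$ and $tr=\varepsilon$. In the first component it says that $f_1r=\xi\circ Fh$, which means that $h$ is the transpose of $f_1r$. So $g$ corresponds naturally to an arbitrary pair $(f_0,f_1)$.

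By Beck's theorem, $U$ is comonadic, and its comonad preserves finite limits. The coalgebras for such a comonad on a topos form a topos [MM92, §V.8]. ∎

We will also need the $T$-graph freely generated by a family of edges.

**Definition 3.1.3.** For an object $\tau:C\to T$ of $\mathcal S/T$, define a $T$-graph $W(C)$ by

$$W(C)_0:=(C\times T)+C,\qquad W(C)_1:=F(W(C)_0)+C,$$

with $r$ the first inclusion. This determines $v$ and $t$ on the first summand of $W(C)_1$. For $c\in C$, write $b_c$ for the corresponding vertex in the second summand of $W(C)_0$, and $e_c$ for the corresponding edge. We give $e_c$ the parameter $\tau(c)$, the curve $x\mapsto(c,x)$, and the target $b_c$.

**Lemma 3.1.4.** *Morphisms $W(C)\to X$ correspond naturally to maps $C\to X_1$ over $T$.*

*Proof.* Suppose we are given the images $e'_c\in X_1$ of the edges $e_c$. Commuting with $v$ forces $f_0(c,x)$ to be the value of the curve of $e'_c$ at $x$. Commuting with $t$ forces $f_0(b_c)$ to be the target of $e'_c$. Commuting with $r$ forces $f_1=r\circ Ff_0$ on the first summand. These formulas define a morphism, since $vr=\mathrm{id}$ and $tr=\varepsilon$ in $X$. ∎

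### 3.2 Points and pieces of $T$-graphs

**Theorem 3.2.1.** *The functor $X\mapsto X_0$ is the direct image of a pre-cohesive morphism $p:\mathcal E_T\to\mathcal S$, for which $\pi X$ is the coequalizer of $s,t:X_1\rightrightarrows X_0$. If $T$ is inhabited, then $p$ is sufficiently cohesive.*

*Proof.* Define

$$p^*A:=(A,\ FA),\qquad r=v=\mathrm{id},\quad t=\varepsilon,$$

$$p^!A:=(A,\ FA\times GA),\qquad r=(\mathrm{id},\varepsilon),\quad v=\mathrm{pr}_1,\quad t=\mathrm{pr}_2.$$

A morphism $p^*A\to X$ must have $f_1=r\circ Ff_0$, and every $f_0$ gives such a morphism. A morphism $X\to p^!A$ must have $f_1=(Ff_0\circ v,\ Gf_0\circ t)$, and again every $f_0$ gives one. So $p^*\dashv(-)_0\dashv p^!$. The unit $A\to(p^*A)_0$ is the identity, so $p^*$ is fully faithful.

A morphism $X\to p^*A$ must have $f_1=Ff_0\circ v$. This always commutes with $r$ and $v$, and it commutes with $t$ just when $f_0s=f_0t$. So the coequalizer of $s$ and $t$ is left adjoint to $p^*$. The map $\theta_X$ is the quotient map, which is epic.

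It remains to consider products. We have $\pi1=1$ because $1$ is discrete. For binary products, recall that the product in $\mathcal S$ preserves coequalizers in each variable. So $\pi X\times\pi Y$ is the quotient of $X_0\times Y_0$ by the relations

$$(se,y)\sim(te,y),\qquad(x,se')\sim(x,te').$$

On the other hand, $\pi(X\times Y)$ is the quotient by the relations $(se,se')\sim(te,te')$ for $(e,e')\in X_1\times_TY_1$. These follow from the previous relations. Conversely, if $e$ has parameter $\tau$, then $r\iota(\tau,y)$ is a loop at $y$ with parameter $\tau$. The edge $(e,r\iota(\tau,y))$ therefore imposes the relation $(se,y)\sim(te,y)$, and the other relation is symmetric. So the two quotients agree, and $p$ is pre-cohesive.

Finally, suppose that $T$ is inhabited. Any two vertices $a,b$ of $p^!2$ are joined by the edge $(\iota(\tau,a),(\tau,b))$ for any $\tau\in T$. So $\pi p^!2=1$. The equalizer of the two points of $p^!2$ is $p^!0$, which has no vertices and no edges. Lemma 2.1.5 now applies. ∎

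**Proposition 3.2.2.** *If $\mathcal S$ is a Grothendieck topos or a presheaf topos, then so is $\mathcal E_T$.*

*Proof.* Let $A$ and $C$ range over generating sets of $\mathcal S$ and $\mathcal S/T$. The objects $p^*A$ and $W(C)$ represent the functors $\mathrm{Hom}(A,X_0)$ and $\mathrm{Hom}(C,X_1)$, so they generate $\mathcal E_T$. Since $\mathcal E_T$ is a cocomplete and locally small topos, it is a Grothendieck topos.

If $\mathcal S$ is a presheaf topos, then so is $\mathcal S/T$, and we may take $A$ and $C$ representable. The functors above then preserve colimits, by Proposition 3.1.2. A Grothendieck topos generated by objects whose hom-functors preserve colimits is a presheaf topos. ∎

### 3.3 A piece which falls apart

**Theorem 3.3.1.** *If $p:\mathcal E_T\to\mathcal S$ is molecular, then $T$ is subterminal.*

*Proof.* Let $W$ be the free $T$-graph on $\mathrm{id}:T\to T$. Its vertices are the pairs $(\tau,x)\in T\times T$ together with the $b_\tau$. Apart from the chosen loops, it has one edge $e_\tau$ for each $\tau\in T$. This edge goes from $(\tau,\tau)$ to $b_\tau$ and has curve $x\mapsto(\tau,x)$. Therefore

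$$\pi W=T\times T,\qquad\theta(\tau,x)=(\tau,x),\qquad\theta(b_\tau)=(\tau,\tau).$$

Let $\Delta\subseteq T\times T$ be the diagonal, and put $Y:=\eta_W^{-1}(\Delta)$. We compute $Y$ using Proposition 3.1.2. Its vertices are the $(\tau,\tau)$ and the $b_\tau$, so $Y_0\cong T+T$.

On edges, $\eta_W$ is $F\theta\circ v$. So an edge of $W$ lies in $Y$ just when $\theta$ sends its whole curve into $\Delta$. For $e_\tau$, this says that $\tau$ belongs to

$$V:=\{\tau\in T\mid\forall x\in T.\ x=\tau\}.$$

All other edges of $Y$ are loops. It follows that

$$\pi Y\cong T+_VT,$$

and the comparison $\pi Y\to\Delta\cong T$ is the codiagonal. If $p$ is molecular, then this codiagonal is invertible. That means the inclusion $V\to T$ is epic, so $V=T$ and $T$ is subterminal. ∎

Together with Theorem 3.2.1 and Proposition 3.2.2, this proves Theorem 1.2.1.

**Corollary 3.3.2.** *Let $\mathcal S$ be a Grothendieck topos generated by tiny objects. Every pre-cohesive morphism into $\mathcal S$ is molecular if and only if $\mathcal S$ is localic. In particular, for presheaves on a small category with finite products, this holds if and only if that category is a preorder.*

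*Proof.* If every pre-cohesive morphism into $\mathcal S$ is molecular, then every tiny object is subterminal by Theorem 3.3.1. So $\mathcal S$ is generated by subterminals. The converse is Proposition 2.2.3.

For the last claim, recall that the representables are tiny (Example A.0.3). They are all subterminal just when the category is a preorder. ∎

**Example 3.3.3.** Let $\mathcal S$ be the topos of presheaves on non-empty finite sets, and let $T$ be represented by a two-element set. Then $p$ is a sufficiently cohesive morphism between presheaf toposes which is not molecular.

**Example 3.3.4.** Let $\mathcal S$ be the Dubuc topos, and let $T=\mathbb D$ be the object of nilsquare infinitesimals. A $\mathbb D$-graph is a smooth graph in which every edge carries a tangent vector. Again $p$ is sufficiently cohesive and not molecular. In the proof of Theorem 3.3.1, the edge $e_\tau$ is lost because its tangent vector is transverse to the diagonal.

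### 3.4 A variant for higher toposes

Coequalizers of reflexive graphs do not commute with products in an $\infty$-topos, so we will give a second example for that setting. Like Garner and Streicher [GS21], we pass to presheaves from a product-preserving reflection of small categories. What we add is that the units of the reflection have sections, which is what makes points cover pieces.

Consider finite posets equipped with an equivalence relation, and maps which preserve both the order and the relation. Let $J=\{0<1\}$, with equality as its relation. Let $I=\{c,a,b\}$, with $c<a$ and $c<b$, and with the equivalence relation generated by $a\sim b$. Define $q:I\to J$ and $\sigma:J\to I$ by

$$q(c)=0,\quad q(a)=q(b)=1,\qquad\sigma(0)=c,\quad\sigma(1)=a.$$

Let $\mathcal C$ be the full subcategory on the objects $I^n\times J^m$, and let $R:\mathcal D\hookrightarrow\mathcal C$ be the full subcategory on the objects $J^m$.

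**Proposition 3.4.1.** *Restriction along $R$ is the direct image of a pre-cohesive morphism $\mathrm{Psh}(\mathcal C)\to\mathrm{Psh}(\mathcal D)$ which is not molecular. The same holds for presheaves of spaces, reading "epic" as "effective epimorphism".*

*Proof.* Any map $I^n\times J^m\to J^k$ is constant on equivalence classes. So it factors uniquely through $q^n\times\mathrm{id}$, and the factor is a morphism because it is obtained by precomposing with $\sigma^n\times\mathrm{id}$. Hence $R$ has a left adjoint $L$ with $L(I^n\times J^m)=J^{n+m}$. This $L$ preserves finite products, and its units have sections.

On presheaves we get adjoints $L_!\dashv L^*\cong R_!\dashv R^*\dashv R_*$, with $R_!$ fully faithful. The functor $L_!$ preserves finite products, because it does so on representables and products preserve colimits in each variable.

Write $y$ for the Yoneda embedding. At a representable $yZ$, the map $\theta$ is $\mathcal C(R-,Z)\to\mathcal D(-,LZ)$, which is surjective because the unit at $Z$ has a section. Every presheaf is covered by representables, and $L_!$ preserves covers. So $\theta$ is always epic.

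Now $\pi(yI)=yJ$. The fiber of the unit $yI\to yJ$ over the point $1\in J$ is the presheaf of maps into $I$ which land in $\{a,b\}$. Every object of $\mathcal C$ has a least element and $a,b$ are incomparable, so all such maps are constant. The fiber is therefore $1+1$. It has two pieces, whereas molecularity would require it to have one. ∎

## 4 Cohesion is Stable

We now turn to the continuity axiom. In Section 4.1, we will extract a form of excluded middle from it. We will use this in Section 4.2 to prove Theorem 1.3.1, and in Section 4.3 to prove Theorem 1.3.2. Throughout, $p:\mathcal E\to\mathcal S$ is an arbitrary pre-cohesive morphism.

### 4.1 Continuity and excluded middle

Most of our arguments need only the following consequence of continuity, which lets us choose a point in each piece.

**Lemma 4.1.1.** *If $p$ is cohesive, then every $\theta_X$ is locally split.*

*Proof.* By Lemma 2.1.2, $(\theta_X)^C=\kappa\circ\theta_{X^C}$ is epic for every discrete $C$. Take $C=\pi X$. The object of sections of $\theta_X$ is the fiber of $(\theta_X)^C$ over the identity, so it is inhabited. ∎

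Diaconescu's argument [Dia75] glues two points together to the extent that a proposition $\varphi$ holds, and then splits the quotient map. We will instead join the two points by a copy of $X$ to the extent that $\varphi$ holds, and then split $\theta$.

**Lemma 4.1.2.** *Suppose that every $\theta_Z$ is locally split. Then for every $X$ in $\mathcal E$, the following holds in $\mathcal S$:*

$$\forall a,b\in X_0.\quad\theta_Xa=\theta_Xb\ \Rightarrow\ \forall\varphi\in\Omega.\ \ \varphi\vee(\varphi\Rightarrow a=b).$$

*Proof.* Define discrete objects

$$P:=\{(a,b,\varphi)\in X_0\times X_0\times\Omega\mid\theta_Xa=\theta_Xb\},\qquad Q:=\{(a,b,\varphi)\in P\mid\varphi\}.$$

Let $Z$ be the pushout in $\mathcal E$ of

$$P\times2\ \longleftarrow\ Q\times2\ \longrightarrow\ Q\times X.$$

Here the left map is the inclusion. The right map is the map over $Q$ which sends $0$ to $a$ and $1$ to $b$, using the counit $X_0\to X$. Note that $Z$ lies over $P$.

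Both $(-)_0$ and $\pi$ preserve pushouts and finite products. So $Z_0$ and $\pi Z$ are given by the same pushout with $X$ replaced by $X_0$ and by $\pi X$, and $\theta_Z$ is the map over $P$ induced by $\theta_X$.

From here on we argue in $\mathcal S$. Fix $(a,b,\varphi)\in P$. Since pushouts are stable under pullback, the fiber of $\theta_Z$ over this element is

$$\theta:\ \ 2+_{[\varphi]\times2}\big([\varphi]\times X_0\big)\ \longrightarrow\ 2+_{[\varphi]\times2}\big([\varphi]\times\pi X\big).$$

Let $z_0$ and $z_1$ be the images of $0,1\in2$ in the domain. We make three observations.

1. For any $z$ in the domain, either $z=z_0$, or $z=z_1$, or $\varphi$ holds. This is because the two summands cover the pushout.
2. If $\varphi$ holds, then the displayed map is $\theta_X$, with $z_0=a$ and $z_1=b$. In particular, $\theta z_0=\theta z_1$.
3. If $\theta z_0=\theta z_1$, then $\varphi$ holds. Indeed, there is a map from the codomain to $\Omega$ which sends $0$ to $\top$, sends $1$ to $\varphi$, and is $\top$ on $[\varphi]\times\pi X$.

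Since $\theta_Z$ is locally split, we may assume that it has a section $\sigma$, which necessarily preserves the fibers over $P$. Put $y_0:=\sigma\theta z_0$ and $y_1:=\sigma\theta z_1$. By (1), either $\varphi$ holds and we are done, or there are $i,k\in2$ with $y_0=z_i$ and $y_1=z_k$. Equality in $2$ is decidable, so there are two cases.

If $i=k$, then $\theta z_0=\theta y_0=\theta y_1=\theta z_1$. So $\varphi$ holds by (3).

If $i\ne k$, we show that $\varphi\Rightarrow a=b$. Suppose $\varphi$. By (2) we have $\theta z_0=\theta z_1$, and so $y_0=y_1$. As $i\neq k$, this says that $z_0=z_1$. By (2) again, $a=b$. ∎

### 4.2 Cohesive morphisms are molecular

Over a Boolean base, a subobject $B\subseteq\pi X$ has a complement, so its inverse image is a summand of $X$ and molecularity follows; see [Hem22, Men24]. Lemma 4.1.2 does not give us a complement. But it gives us one *modulo the very equation that we are trying to prove*, and this is enough.

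**Theorem 4.2.1.** *If every $\theta_Z$ is locally split, then $p$ is molecular. In particular, every cohesive morphism is molecular.*

*Proof.* We verify condition (3) of Proposition 2.2.2. Let $B\subseteq\pi X$ and $Y:=\eta_X^{-1}(B)$. Put

$$K:=\{(a,b)\in Y_0\times Y_0\mid\theta_Xa=\theta_Xb\},\qquad U:=\{(a,b)\in K\mid\theta_Ya=\theta_Yb\}.$$

We must show that $U=K$.

Consider the following two subobjects of $K\times\pi X$:

$$B':=K\times B,\qquad B'':=\{(k,\alpha)\mid\alpha\in B\Rightarrow k\in U\}.$$

Their intersection is $U\times B$. Their union is everything. To see this, take $k=(a,b)$ and $\alpha\in\pi X$, and apply Lemma 4.1.2 to the proposition $\alpha\in B$. We find that either $\alpha\in B$, or else $\alpha\in B$ implies $a=b$. And $a=b$ implies $k\in U$.

Now pull these subobjects back along $\mathrm{id}\times\eta_X:K\times X\to K\times\pi X$. We find that $K\times X$ is the union of $K\times Y$ and a subobject $X''$, whose intersection is $U\times Y$. In a topos, the union of two subobjects is their pushout over their intersection. So we may define a map

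$$g:K\times X\to\Omega$$

into the discrete object $\Omega$ by giving it on each part. On $X''$, let $g$ be constant at $\top$. On $K\times Y$, let $g$ be the composite of $\mathrm{id}\times\eta_Y$ with

$$K\times\pi Y\to\Omega,\qquad\big((a,b),\,y\big)\mapsto\ (y=\theta_Ya)\vee\big((a,b)\in U\big).$$

Both definitions give $\top$ on $U\times Y$, so $g$ is well defined.

Since $\Omega$ is discrete and $\pi(K\times X)=K\times\pi X$, we have $g=\bar g\circ(\mathrm{id}\times\eta_X)$ for some $\bar g:K\times\pi X\to\Omega$. Let $k=(a,b)\in K$. Evaluating $g$ at the points $(k,a)$ and $(k,b)$ of $K\times Y$ gives

$$\bar g(k,\theta_Xa)=\top,\qquad\bar g(k,\theta_Xb)=\big((\theta_Yb=\theta_Ya)\vee(k\in U)\big)=(k\in U).$$

But $\theta_Xa=\theta_Xb$, so $k\in U$. The last claim of the theorem follows from Lemma 4.1.1. ∎

To finish the proof of Theorem 1.3.1, we need to know that continuity itself passes to slices. The difficulty is that continuity speaks only of a fixed exponent, whereas in a slice the exponent varies. We will get around this by using the object of all pairs of points in a common piece as a universal exponent.

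**Theorem 4.2.2.** *Every slice of a cohesive morphism is cohesive.*

*Proof.* Let $p$ be cohesive and let $B$ be discrete. By Theorem 4.2.1 and Proposition 2.2.2, the slice $p/B$ is pre-cohesive. Take $X\to B$ in $\mathcal E$ and $C\to B$ in $\mathcal S$. We write $[C,-]$ for exponentiation by $C$ over $B$, and put $H:=[C,X]$. We must show that

$$\kappa:\pi H\to[C,\pi X]$$

is invertible. Applying Lemma 2.1.2 to $p/B$, we have $H_0=[C,X_0]$ and $\kappa\circ\theta_H=[C,\theta_X]$.

The map $\theta_X$ is locally split, and any section of it lies over $B$. So $[C,\theta_X]$ is epic, and therefore so is $\kappa$.

Next we show that $\kappa$ is monic. Let $a,b:K\rightrightarrows X_0$ be the kernel pair of $\theta_X$, and let $\beta:K\to B$ be its projection to $B$. The kernel pair of $[C,\theta_X]$ is $N:=[C,K]$, with projections $n\mapsto a\circ n$ and $n\mapsto b\circ n$. Since $\theta_H$ is epic, it suffices to show that

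$$\theta_H(a\circ n)=\theta_H(b\circ n)\quad\text{for all }n\in N.\tag{$*$}$$

Form the exponentials $X^K$ and $B^K$ in $\mathcal E$, and recall from Lemma 2.1.2 that $B^K$ is discrete. Let $M$ be the fiber of $X^K\to B^K$ over the point $\beta:1\to B^K$. Then $a$ and $b$ are global points of $M$.

Since $p$ is molecular, $\pi M\to\pi(X^K)$ is a pullback of the monomorphism $\beta:1\to B^K$, and so is monic. Since $p$ is cohesive, $\pi(X^K)\cong(\pi X)^K$. The images of $a$ and $b$ in $(\pi X)^K$ are $\theta_X\circ a$ and $\theta_X\circ b$, which are equal. Therefore

$$\theta_Ma=\theta_Mb.$$

Now consider the composite of evaluation maps

$$(N\times_BC)\times M\ \to\ K\times M\ \to\ X.$$

By the definition of $M$, this is a map over $B$. Its transpose is a map $\mu:N\times M\to H$, which acts on points by $\mu(n,m)=m\circ n$. Applying $\pi$ gives a map $\pi\mu:N\times\pi M\to\pi H$, and by the naturality of $\theta$,

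$$\theta_H(a\circ n)=\pi\mu(n,\theta_Ma)=\pi\mu(n,\theta_Mb)=\theta_H(b\circ n).$$

This is $(*)$. ∎

### 4.3 The base of a cohesive topos

Lemma 4.1.2 says that having two distinct points in one piece forces the logic of the base to be classical. We will use this in both directions to prove Theorem 1.3.2. By Lemma 4.1.1, it suffices to prove the following two theorems.

**Theorem 4.3.1.** *If $p$ is sufficiently cohesive and every $\theta_Z$ is locally split, then $\mathcal S$ satisfies the internal axiom of choice.*

*Proof.* Write $I:=\Omega_{\mathcal E}$. Its points $\bot$ and $\top$ lie in the same piece, since $\pi I=1$. Their equalizer is initial, and $(-)_0$ preserves equalizers and the initial object. So $\neg(\bot=\top)$ holds in $I_0$. Lemma 4.1.2 now gives $\varphi\vee\neg\varphi$ for all $\varphi$, so $\mathcal S$ is Boolean. In particular, the inclusion $(\bot,\top):2\to I_0$ has a retraction $\rho$.

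Let $q:B\to A$ be an epimorphism in $\mathcal S$, with kernel pair $d_0,d_1:R\rightrightarrows B$. Let $Z$ be the pushout in $\mathcal E$ of

$$B\ \xleftarrow{\ (d_0,d_1)\ }\ R\times2\ \xrightarrow{\ \mathrm{id}\times(\bot,\top)\ }\ R\times I.$$

Since $\pi I=1$, the object $\pi Z$ is the coequalizer of $d_0$ and $d_1$, which is $A$. On points, we have $Z_0=B+_{R\times2}(R\times I_0)$.

Define $h:Z_0\to B$ to be the identity on $B$, and to send $(u,i)\in R\times I_0$ to $d_{\rho(i)}(u)$. Then $qh=\theta_Z$, as we can check on both summands. So any section $\sigma$ of $\theta_Z$ gives a section $h\sigma$ of $q$, and $q$ is locally split. ∎

**Theorem 4.3.2.** *Suppose that $\mathcal S$ has a tiny object $T$ with a point $0$ such that $\neg\,\forall x\in T.\ x=0$. If every $\theta_Z$ is locally split, then $p$ is a quality type.*

*Proof.* Let $a,b\in X_0$ with $\theta_Xa=\theta_Xb$. By Lemma 4.1.2,

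$$\forall x\in T.\quad(x=0)\vee(x=0\Rightarrow a=b).$$

Since $T$ is tiny, Lemma A.0.2 lets us move the disjunction outside the quantifier:

$$(\forall x\in T.\ x=0)\ \vee\ (\forall x\in T.\ x=0\Rightarrow a=b).$$

The first alternative is false by hypothesis. Taking $x=0$ in the second gives $a=b$. So $\theta_X$ is monic as well as epic. ∎

**Remark 4.3.3.** The hypothesis on $T$ holds for $\mathbb D$ in any model of the Kock–Lawvere axiom in which $\mathbb D$ is tiny and $0\neq1$. Indeed, if every $d\in\mathbb D$ were zero, then the identity on $\mathbb D$ would have both slope $0$ and slope $1$. So over the Dubuc topos there are non-molecular pre-cohesive toposes, but every cohesive topos is a quality type.

## 5 Conclusion

We set out to learn whether the axioms of cohesion hold in families whenever they hold for single spaces. For pre-cohesion they need not. Any tiny object which is not subterminal gives a topos of graphs in which restriction to a fiber can break a piece apart. So the stability which cohesive type theory builds into its modalities is a further assumption on a pre-cohesive morphism.

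With continuity included, Lawvere's axioms are stable under slicing over any base. The reason is that continuity lets us choose a point in each piece, and this choice supplies just the instances of excluded middle that the argument over a Boolean base requires.

Corollary 3.3.2 describes the bases over which pre-cohesion is always stable among the toposes generated by tiny objects. I do not know such a description for arbitrary toposes.

## A Tiny Objects

We collect here the few facts about tiny objects that we have used. For the general theory, see [Yet87], and for a treatment in homotopy type theory, see Appendix A of [Mye22].

**Definition A.0.1.** An object $T$ of a topos is *tiny* if the functor $(-)^T$ has a right adjoint.

The next lemma says that tiny objects satisfy a strong form of Dubuc–Penon compactness [DP86], the law which governs properness in [Mye22]. For a Dubuc–Penon compact object, one of the two predicates is required to be constant.

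**Lemma A.0.2** (Standard). *Let $T$ be tiny, and let $P,Q\subseteq\Gamma\times T$ be subobjects with $P\cup Q=\Gamma\times T$. Then for all $\gamma\in\Gamma$,*

$$(\forall x\in T.\ (\gamma,x)\in P)\ \vee\ (\forall x\in T.\ (\gamma,x)\in Q).$$

*Proof.* Since $(-)^T$ preserves coproducts and epimorphisms, the map $P^T+Q^T\to(\Gamma\times T)^T$ is epic. Pull it back along the map $\Gamma\to(\Gamma\times T)^T$ which sends $\gamma$ to $x\mapsto(\gamma,x)$. The pullbacks of $P^T$ and $Q^T$ are the subobjects of $\Gamma$ defined by the two alternatives, so these cover $\Gamma$. ∎

**Example A.0.3.** If a small category has finite products, then every representable presheaf $yc$ on it is tiny. This is because $(-)^{yc}$ is precomposition with $-\times c$, which has a right adjoint given by Kan extension. The object $\mathbb D$ of nilsquare infinitesimals is tiny in the Dubuc topos [MR91].
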